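\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Itre}{\mathcal{I}_{\mathrm{tree}}}
\newcommand{\dimm}{\underline{\mathrm{Exp}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\eps}{\varepsilon}

\title{Independent Sets in Trees and Common Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linek asked in 1989 whether infinitely many integers fail to be the number of independent sets of a tree. We prove that at least $N^{19/20-o(1)}$ integers up to $N$ do occur; the previous exponent was $0.1966$. We also reduce the optimal exponent $1$ to a counting statement: it suffices that rooted trees produce $M^{\gamma}$ coprime pairs of counts up to $M$, for some $\gamma>4/3$. The main new step builds trees whose two counts share a large factor that is spread over nearly all integers. Finally, we show that the counts of caterpillars have density zero, which disproves a conjecture of Chan, Heilman and Panova.
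\end{abstract}
\maketitle

\section{Introduction}

Write $i(G)$ for the number of independent sets of a graph $G$, and put
\[ \Itre := \{\, i(T) \mid T \text{ is a tree}\,\}. \]
Linek \cite{Lin} proved that bipartite graphs realize every positive integer. Trees do not, and he asked how far they fall short.

\begin{problem}[\textbf{Linek's Problem} \cite{Lin}]\label{prob}
Is the complement of $\Itre$ in $\mathbb N$ infinite?
\end{problem}

The set $\Itre$ meets every residue class \cite{Law}. On the other hand, the count of a random tree is almost always divisible by any fixed integer \cite{Wag,AHK}, so typical trees say little about the problem. Han et al.\ \cite{Han} expect infinitely many exceptions. Chan, Heilman and Panova \cite{CHP} found none between $88014$ and $3\cdot 10^7$, and conjecture that there are no more. They measured the size of $\Itre$ by the \emph{lower growth exponent}
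\[ \dimm(S) := \liminf_{N\to\infty}\frac{\log|S\cap\{1,\dots,N\}|}{\log N}, \]
and proved $\dimm(\Itre)\ge 0.1966$. They noted that their method would reach $1/2$ under Hensley's conjecture on continued fractions.

This paper has three results.
\begin{itemize}
\item The growth exponent of $\Itre$ is at least $19/20$.
\item It equals $1$ if rooted trees give sufficiently many coprime pairs of counts.
\item Caterpillars realize only a set of density zero.
\end{itemize}
We do not settle Problem~\ref{prob} or the positive density conjecture of \cite{CHP}, and the exponent $1$ remains conditional.

\subsection{Trees}
Our main result is unconditional.

\begin{theorem}\label{thm:main}
We have $\dimm(\Itre)\ge 19/20$. That is,
\[ |\Itre\cap\{1,\dots,N\}| \ \ge\ N^{0.95-o(1)}. \]
\end{theorem}

\subsection{A criterion for the optimal exponent}
Let $T$ be a tree with root $v$. Let $a$ count the independent sets that contain $v$, and $b$ those that do not. We call $(a,b)$ a \emph{tree pair}, and write $\cP$ for the set of tree pairs. For $\gamma>0$ and $c\ge0$, consider the following statement.

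\smallskip
\noindent $\bH(\gamma,c)$: \emph{For every large $M$ there is a positive integer $\kappa\le M^c$ such that $\kappa z\in\cP$ for at least $M^\gamma$ coprime pairs $z\in[1,M]^2$.}
\smallskip

\begin{theorem}\label{thm:crit}
If $\bH(\gamma,c)$ holds for some $\gamma>4/3$, then $\dimm(\Itre)\ge 1/(1+c)$. In particular, $\bH(\gamma,0)$ for some $\gamma>4/3$ implies $\dimm(\Itre)=1$.
\end{theorem}

We deduce Theorem~\ref{thm:main} by verifying the hypothesis with $c=1/19$ and $\kappa$ a power of two. That power of two is the only source of loss in the exponent.

\subsection{Caterpillars}
A \emph{caterpillar} is a path with leaves attached. The trees used in \cite{CHP} are caterpillars, and it is conjectured in \cite[\S6.6]{CHP} that caterpillars realize about half of all integers. This is false.

\begin{theorem}\label{thm:cat}
The set $\{\,i(T)\mid T\text{ is a caterpillar}\,\}$ has density $0$.
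\end{theorem}

The proof of Theorem~\ref{thm:crit} starts from the fact that the dot product of two tree pairs lies in $\Itre$. We first show that a suitable large set of tree pairs has nearly full projection in most rational directions. This is an $L^2$ argument in the tradition of Bourgain--Kontorovich \cite{BK} and Frolenkov--Kan \cite{FK}, and an arithmetic relative of Falconer's bound for exceptional projections \cite{Fal}.

The difficulty is that the directions of coprime tree pairs may all be exceptional. To reach the other directions we create common factors on purpose. We construct tree pairs $g\cdot y$ for which $y$ runs over nearly all directions and $g$ over nearly all integers of its size, both in the sense of exponents. Since $g$ is spread out, multiplying by it does not reduce the growth exponent.

This step has no counterpart for continued fractions, whose numerators and denominators are coprime. There $\gamma$ corresponds to twice the Hausdorff dimension of the alphabet, and the threshold in Kan's positive proportion theorem \cite{Kan} is $\gamma>1.56$ or so. The proofs of Zaremba's conjecture \cite{Shk,Zha} need large alphabets, and we do not use them.

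Section~\ref{sec:tools} collects elementary tools and Section~\ref{sec:proj} treats projections. Theorems~\ref{thm:crit}, \ref{thm:main} and \ref{thm:cat} are proved in Sections~\ref{sec:crit}, \ref{sec:main} and \ref{sec:cat}. Section~\ref{sec:final} discusses what remains.

\section{Pairs and their products}\label{sec:tools}

A \emph{pair} is a vector of two positive integers. Pairs are multiplied coordinatewise, and we put $\sE(a,b):=(b,a+b)$. The set $\cP$ is closed under products (identify the roots) and under $\sE$ (attach a new root); see \cite{Law,CHP}. Every $(a,b)\in\cP$ satisfies $a\le b$ and $a+b\in\Itre$. Hence $\langle x,y\rangle\in\Itre$ for all $x,y\in\cP$.

We write $A\lesssim B$ for $A\le M^{o(1)}B$, where $M$ is the large parameter and all other parameters are fixed. The divisor bound is used throughout. For example, a product of boundedly many pairs of size $M^{O(1)}$ determines its factors up to $\lesssim1$ choices. Vectors carry the sup norm $|\cdot|$.

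A set $Z$ of pairs is \emph{split} if $\gcd(a,b')=1$ for all $(a,b),(a',b')\in Z$. Products of elements of a split set are coprime pairs. Any set of coprime pairs of size $M^{O(1)}$ has a split subset of proportion $M^{-o(1)}$. To see this, color the primes red or blue at random, and keep $(a,b)$ if all primes of $a$ are red and all primes of $b$ are blue.

\begin{lemma}\label{lem:det}
Let $u,u',w$ be pairs, let $q,s\ge1$, and let $\alpha,\alpha'\in\Z$. Suppose that both $(U,V)=uw$ and $(U,V)=u'w$ satisfy
\[ q\mid \alpha U+\alpha' V \qquad\text{and}\qquad \gcd(V,q)\mid s. \]
Then $q\mid \alpha' s\det(u,u')$.
\end{lemma}

\begin{proof}
Eliminating $w_1$ from the two congruences gives $q\mid\alpha' w_2\det(u,u')$. Now use $\gcd(w_2,q)\mid s$.
\end{proof}

For coprime $d_1,d_2$, we say that $(U,V)$ has \emph{type} $(d_1,d_2;s)$ if
\[ d_\lambda s\mid U+\lambda V \quad\text{and}\quad \gcd(V,d_\lambda s)\mid s \qquad\text{for } \lambda=1,2. \]
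If $\gcd(U,V)=s$ and $d$ divides $(U+V)(U+2V)/s^2$, then $(U,V)$ has type $(d_1,d_2;s)$ for some factorization $d=d_1d_2$. By Lemma~\ref{lem:det},
\begin{equation}\label{eq:type}
uw \text{ and } u'w \text{ have type } (d_1,d_2;s) \quad\Longrightarrow\quad d_1d_2\mid 2\det(u,u').
\end{equation}

\begin{lemma}\label{lem:noncon}
Let $Z\subseteq[1,M]^2$ be split with $|Z|\ge M^\beta$, where $\beta>0$. Let $x$ be the product of $m$ independent uniform elements of $Z$. Then, for every pair $w$,
\[ \Pr\big(xw\text{ has type }(d_1,d_2;s)\big)\ \lesssim\ M^{\beta}\min(d_1d_2,M^{2m})^{-\beta/2}. \]
\end{lemma}

\begin{proof}
Let $i\le m$ be maximal with $2M^{2i}\le d_1d_2$, and put $i=0$ if there is no such integer. Fix all but $i$ of the factors. By \eqref{eq:type}, two admissible values of the remaining product have determinant zero. They are coprime pairs, so they are equal. The probability is therefore $\lesssim M^{-\beta i}$.
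\end{proof}

The next bound goes back to S\'ark\"ozy \cite{Sar} and Hart--Iosevich \cite{HI}.

\begin{lemma}\label{lem:inc}
For a prime $p$ and nonnegative functions $f_1,f_2$ on $\F_p^2$,
\[ \Big|\sum_{\langle u,v\rangle=-1}f_1(u)f_2(v)-\frac{\|f_1\|_1\|f_2\|_1}{p}\Big|\ \le\ \sqrt p\,\|f_1\|_2\|f_2\|_2. \]
\end{lemma}

\begin{proof}
Let $h(u)$ be the sum of $f_2(v)$ over $\langle u,v\rangle=-1$. Each $v\ne0$ defines a line of $p$ points, and two such lines share at most one point. Expanding the square gives $\sum_u(h(u)-\|f_2\|_1/p)^2\le p\|f_2\|_2^2$. Apply Cauchy--Schwarz.
\end{proof}

\section{Projections of products}\label{sec:proj}

In this section $4/3<\gamma<2$ and $\rho:=1-\gamma/2<1/3$. A random coprime pair $z=(a,b)$ is \emph{$(\gamma,\eps)$-regular at scale $M$} if $a,b\asymp M$ and
\[ \Pr(d\mid ab)\le M^\eps d^{-\gamma/2}\qquad\text{for all } d\ge1. \]
Then each value of $z$ has probability $\ll M^{\eps-\gamma}$, and each value of $a$ or $b$ has probability $\ll M^{\eps-\gamma/2}$. Summing over the divisors of $n$ also gives
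\begin{equation}\label{eq:gcd}
\E\gcd(n,ab)^{1/2}\lesssim M^\eps\qquad\text{for } 1\le n\le M^{O(1)}.
\end{equation}

For a random pair $x$, let $x'$ denote an independent copy. A \emph{direction} is a primitive vector $y\in\Z^2$ with $y_1y_2\neq0$. Put
\[ \col_x(y):=\Pr\big(\langle x,y\rangle=\langle x',y\rangle\big). \]
By Cauchy--Schwarz, $\langle x,y\rangle$ takes at least $1/\col_x(y)$ values.

\begin{prop}\label{prop:proj}
For every $\delta>0$, the following holds for all small $\eps>0$ and all large $k$. Let $x$ be the product of $k$ independent copies of a $(\gamma,\eps)$-regular pair at scale $M$, and let $X=M^k$. Then
\[ \sum_{|y|\le X^\rho}\col_x(y)\ \lesssim\ X^{\rho-1+\delta}, \]
where the sum is over directions.
\end{prop}

There are $\asymp X^{2\rho}$ directions in the sum, and $\langle x,y\rangle\ll X^{1+\rho}$. So most of these projections have nearly the largest possible size.

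For a random pair $x$ with coordinates $O(X)$ and for $Q\ge 1$, define
\[ \Pi_x(d,L):=\Pr\big(x\equiv x'\bmod d,\ |x-x'|\le L\big),\qquad S_x(Q):=Q\sum_{d\le Q}\Pi_x(d,dX/Q). \]

\begin{lemma}\label{lem:fourier}
For $1\le R\le X^\rho$,
\[ \sum_{R/2<|y|\le R}\col_x(y)\ \ll\ \frac XR\Pr(x=x')+\frac RX\sum_{Q}S_x(Q), \]
where $Q$ runs over the powers of two that are $O(R^2)$.
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $x$, and put $h=(y_2,-y_1)$. A collision means that $x-x'=th$ for an integer $t$ with $|t|\le T$, where $T\asymp X/R$. Majorize the indicator of $[-1,1]$ by a nonnegative function whose Fourier transform is supported in $[-1,1]$. Poisson summation gives
\[ \col_x(y)\ \ll\ T\int_{[0,1]^2}|\hat\mu(\xi)|^2\,\mathbf 1\big[\operatorname{dist}(\langle\xi,h\rangle,\Z)\le 1/T\big]\,d\xi. \]
Let $m(\xi)$ count the vectors $h$ for which the indicator is $1$, and let $n_h$ be the integer nearest to $\langle\xi,h\rangle$. The points with $m(\xi)\le2$ contribute $\ll T\Pr(x=x')$, by Parseval.

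Suppose $m(\xi)>2$, so that two of the $h$ are independent. Any three rows $(h,n_h)$ have an integer determinant of size $O(R^2/T)=o(1)$, which must vanish. Hence $n_h=\langle a,h\rangle/d$ for all these $h$, for some $a\in\Z^2$ and $d\geq 1$ with $\gcd(a_1,a_2,d)=1$. Put $\zeta=\xi-a/d$. The vectors $h$ lie in a lattice of index $d$. They also lie in the symmetric convex set $\{|h|\le R,\ |\langle\zeta,h\rangle|\le1/T\}$, of area $\ll R^2/(1+X|\zeta|)$. As this set contains two independent lattice points,
\[ m(\xi)\ll R^2/Q, \]
where $Q$ is the least power of two that is at least $d(1+X|\zeta|)$. In particular $Q\ll R^2$, and we have $d\le Q$ and $|\zeta|\le Q/(dX)$.

Finally, insertion of a Fej\'er kernel (Gallagher's lemma \cite{Gal}) gives, for $L\ge1$,
\[ \sum_{a\bmod d}\int_{|\zeta|\le1/L}|\hat\mu(a/d+\zeta)|^2\,d\zeta\ \ll\ d^2L^{-2}\,\Pi_x(d,L). \]
Take $L=dX/Q$ and sum over $d\le Q$. The points with a given $Q$ contribute $\ll T(R^2/Q)\cdot QS_x(Q)/X^2$, as required.
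\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:proj}]
Assume $\delta\le1$. Put
\[ \theta=\frac{2\rho}{1-\rho}<1,\qquad i_0=\frac{16}{\delta(1-\theta)},\qquad C=2i_0, \]
and take $\eps\le\delta(1-\theta)/12$. Let $x_i$ be the product of $i$ copies and let $X_i=M^i$. Write $A_i(R)$ for the sum of $\col_{x_i}(y)$ over $|y|\le R$, and $S_i$ for $S_{x_i}$ with $X=X_i$. We prove by induction on $i\le k$ that
\begin{equation}\label{eq:claim}
A_i(R)\ \lesssim\ M^{C+\delta i/2}R^{1/2}X_i^{\rho/2-1}\qquad\text{for } R\le X_i^\rho.
\end{equation}
This gives the proposition for $k\ge2C/\delta$. For $i\le i_0$ it follows from $A_i(R)\ll R^2$, so let $i>i_0$.

\smallskip
\textbf{Case $R\le X_i^\rho/M^2$.} We move one factor into the direction. Write $x_i=zx_{i-1}$. The vector $zy$ equals $e$ times a direction, where
\[ e=\gcd(z_1,y_2)\gcd(z_2,y_1). \]
The integer $e$ divides both $z_1z_2$ and $y_1y_2$. Hence, for fixed $y$, the event $D\le e<2D$ has probability $\lesssim M^\eps D^{-1/2}$. The triangle inequality in $\ell^2$ and Cauchy--Schwarz give
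\[ \col_{x_i}(y)\ \lesssim\ \sum_{D\text{ dyadic}}M^\eps D^{-1/2}\,\E_z\Big[\mathbf 1_{D\le e<2D}\,\col_{x_{i-1}}(zy/e)\Big]. \]
Each direction $zy/e$ arises from $\lesssim D$ choices of $(z,y)$. Its size is $O(MR/D)$, which is at most $X_{i-1}^\rho$. By induction,
\[ A_i(R)\lesssim M^{2\eps-\gamma}\sum_D D^{1/2}A_{i-1}\big(O(MR/D)\big)\lesssim M^{2\eps+3/2-\gamma-\rho/2}\,M^{C+\delta(i-1)/2}R^{1/2}X_i^{\rho/2-1}. \]
Since $3/2-\gamma-\rho/2=1-3\gamma/4<0$ and $2\eps\le\delta/2$, this proves \eqref{eq:claim}.

\smallskip
\textbf{Case $R>X_i^\rho/M^2$.} The directions with $|y|\le X_i^\rho/M^2$ are covered by the first case. By Lemma~\ref{lem:fourier}, the others contribute
\begin{equation}\label{eq:top}
\lesssim\ X_i^{\rho-1}\Big(M^{i\eps+2}+\max_{Q\ll X_i^{2\rho}}S_i(Q)\Big).
\end{equation}
Fix such a $Q$, and let $j$ be maximal with $X_j^{1-\rho}\le Q$. Then $j\le\theta i+1<i$ and $Q\le MX_j^{\gamma/2}$.

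Write $x_i=wx_j$. Up to constants, $\Pi_x(d,L)$ is the sum of the squared masses of the cells obtained by intersecting a grid of side $L$ with the classes modulo $d$. For fixed $w$, a collision of $wx_j$ modulo $d$ is a collision of the two coordinates of $x_j$ modulo $d/\gcd(d,w_1)$ and $d/\gcd(d,w_2)$. Refining these classes and using the triangle inequality in $\ell^2$, we get
\[ \Pi_{x_i}(d,dX_i/Q)^{1/2}\ \ll\ \E\big(\gcd(d,w_1)\gcd(d,w_2)\big)^{1/2}\cdot\Pi_{x_j}(d,dX_j/Q)^{1/2}. \]
The expectation is $\lesssim M^{i\eps}$, by \eqref{eq:gcd} applied to each factor of $w$. Thus $S_i(Q)\lesssim M^{2i\eps}S_j(Q)$.

A nonzero difference $x_j-x_j'$ is counted in $S_j(Q)$ for $\lesssim1$ values of $d$. If it is counted, then it lies on an axis or is orthogonal to a direction of size at most $X_j/Q\le X_j^\rho$. Therefore
\[ S_j(Q)\ \lesssim\ Q^2M^{j\eps}X_j^{-\gamma}+Q\big(M^{j\eps}X_j^{-\gamma/2}+A_j(X_j^\rho)\big)\ \lesssim\ M^{C+2+j\eps+\delta j/2}. \]
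So \eqref{eq:top} is $\lesssim X_i^{\rho-1}M^{C+2+3i\eps+\delta(\theta i+1)/2}$. By the choice of $\eps$ and $i_0$, this is at most $X_i^{\rho-1}M^{C-1+\delta i/2}$, and \eqref{eq:claim} follows.
\end{proof}

\section{Common factors and proof of Theorem~\ref{thm:crit}}\label{sec:crit}

Assume $\bH(\gamma,c)$. After decreasing $\gamma$, we may suppose $4/3<\gamma<2$.

\subsection{Labelled families}
An \emph{$(r,\eps)$-family of size $N$} consists of a set $Z$ of coprime pairs in $[1,N^{1-r+\eps}]^2$, a positive integer \emph{label} $g(z)\le N^{r+\eps}$ for each $z\in Z$, and a positive integer $\kappa\le N^{c+\eps}$, such that
\begin{enumerate}
\item $\kappa\,g(z)\,z\in\cP$ for all $z\in Z$;
\item $|Z|\ge N^{\gamma-r-\eps}$;
\item each label is used at most $N^{\gamma-2r+\eps}$ times.
\end{enumerate}
By (2) and (3), at least $N^{r-2\eps}$ labels are used. Call $r\in[0,2-\gamma]$ \emph{attainable} if such families exist for every $\eps>0$ and all large $N$. The set of attainable $r$ is closed. By hypothesis it contains $0$, with all labels equal to $1$.

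\begin{prop}\label{prop:seed}
The value $r=2-\gamma$ is attainable.
\end{prop}

At this value, $Z$ contains $N^{2(\gamma-1)-\eps}$ pairs of size at most $N^{\gamma-1+\eps}$. So it contains nearly all directions of that size, in the sense of exponents. We first record that families can be made regular.

\begin{lemma}\label{lem:reg}
Let $r<2-\gamma$ be attainable, and put $\beta=(\gamma-r)/(1-r)\in[\gamma,2)$. For every $\eps>0$ and all large $N$, there is a split $(r,\eps)$-family of size $N$ with two further properties. Each label that occurs is used at least $N^{\gamma-2r-\eps}$ times. A uniform element is $(\beta,\eps)$-regular at a scale $M\in[N^{1-r},N^{1-r+\eps}]$. For $r=0$, all labels may be taken to be $1$.
\end{lemma}

\begin{proof}
Choose $\eps_0$ and $1/m$ small in terms of $\eps$. Take an $(r,\eps_0)$-family of size $N^{1/m}$, and put $M_0=N^{(1-r+\eps_0)/m}$. The map $\sE$ is injective, preserves coprimality, and at most doubles the second coordinate. So we may apply one power of $\sE$ to a proportion $\gg1/\log N$ of the family, and assume that all second coordinates lie in $(M_0/2,M_0]$. Pass to a split subset.

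Now form all pairs $\sE^2(z_1\cdots z_m)$. Label each by the product of the labels in one of its $\lesssim1$ representations. Since $\sE^2(U,V)=(U+V,U+2V)$, both coordinates are $\asymp M:=M_0^m$. Lemma~\ref{lem:noncon} with $s=1$ gives regularity, with error $O(\eps_0+1/m)$ in the exponent. Properties (1)--(3) follow from the divisor bound. Finally, pass to a split subset and delete the labels used fewer than $N^{\gamma-2r-\eps}$ times. This retains a proportion $N^{-o(1)}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:seed}}
Let $r<2-\gamma$ be attainable. It suffices to show that $r+\eta$ is attainable for some $\eta>0$. Since $\gamma>4/3$, we have
\begin{equation}\label{eq:budget}
\gamma-2r>0.
\end{equation}
Let $\beta$ be as in Lemma~\ref{lem:reg}, and put $\rho=1-\beta/2$. Fix $\eta$ small in terms of $\gamma$ and $r$, and let $\delta$ be arbitrarily small in terms of $\eta$. Choose $\eps\le\delta$ and $k\ge1/\delta$ so that Proposition~\ref{prop:proj} applies with exponent $\beta$. Let $Z$ be the family from Lemma~\ref{lem:reg}, and put
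\[ X=M^k,\qquad j=\lfloor\rho k\rfloor-1,\qquad K=5k+j,\qquad Y=N^{2K\eta}. \]
Then $X^\eta\le Y\le X^{36\eta}$. We write $A\preceq B$ for $A\le X^{O(\delta)}B$, where the implied constant depends only on $\gamma$ and $r$.

We shall combine $2K$ elements of $Z$ so that a prime $p\in[Y,2Y]$ divides both coordinates of the result. The prime then becomes part of the label.

\smallskip
\textbf{Step 1: configurations.}
Let $x$ and $y$ be products of $k$ and $j$ independent uniform elements of $Z$. The pair
\[ \sE^2(xy)=\big(\langle x,y\rangle,\ \langle x,(y_1,2y_2)\rangle\big) \]
takes $X^{\beta(1+\rho)+O(\delta)}$ values, each with $\lesssim1$ representations. Each value of $y$ has probability $\preceq X^{-\beta\rho}$. By convexity and Proposition~\ref{prop:proj}, each coordinate of $\sE^2(xy)$ has collision probability $\preceq X^{-\beta\rho+\rho-1}$.

By Markov's inequality, there is a set $Z_0$ containing half of the values in which any given integer is a coordinate of $\preceq X^{\beta-1+\rho}=X^{\beta/2}$ elements. For uniform $z_0=(a_0,b_0)\in Z_0$, it follows that
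\begin{equation}\label{eq:sparse}
\Pr\big((n,b_0)\in Z_0\big)\ \preceq\ X^{\beta}/|Z_0|\ \preceq\ X^{-\beta\rho}\qquad\text{for every } n.
\end{equation}
Fix a representation of each element of $Z_0$ by $k+j$ elements of $Z$.

A \emph{configuration} $\omega$ consists of $z_0\in Z_0$ and four $k$-tuples from $Z$, with products $x_1,\dots,x_4$. It involves $K$ elements of $Z$, and hence $K$ labels, whose product we call $G(\omega)$. Choose $\omega$ uniformly, and put
\[ w=(U,V):=z_0\cdot x_1x_2\cdot \sE(x_3x_4),\qquad s:=\gcd(U,V). \]
Then $\kappa^KG(\omega)\,w\in\cP$. Moreover $w$ determines $\omega$ up to $\lesssim1$ choices.

The three displayed factors of $w$ are independent coprime pairs. Let $n_0,n_1,n_2$ be the products of their coordinates, so that $s$ divides $\prod_{i<i'}\gcd(n_i,n_{i'})$. By \eqref{eq:gcd} and Lemma~\ref{lem:noncon}, we have $\E\gcd(n,n_i)^{1/2}\preceq1$ for $i=0,1$ and every $n\le X^{O(1)}$. So there is a constant $C_1$ such that
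\begin{equation}\label{eq:s}
s\le X^{C_1\delta}\quad\text{outside an event of probability } X^{-\delta}.
\end{equation}

\smallskip
\textbf{Step 2: prime divisors of $U+V$.}
Condition on $z_0$ and on all the labels. By \eqref{eq:budget}, we still have $\Pr(x_i=x_i')\le1/Y$ when $\eta$ is small. A nonzero value of $\det(x_i,x_i')$ has $O_\eta(1)$ prime factors in $[Y,2Y]$. Summing over primes, we find that at least half of the primes $p\in[Y,2Y]$ satisfy
\begin{equation}\label{eq:good}
p\nmid a_0b_0\qquad\text{and}\qquad \Pr\big(p\mid\det(x_i,x_i')\big)\le C_\eta\frac{\log Y}{Y}\quad\text{for } 1\le i\le4.
\end{equation}
We say that $p$ \emph{hits} $\omega$ if \eqref{eq:good} holds for its $z_0$ and labels, if $p$ divides the second coordinate of no $x_i$, and if $p\mid U+V$.

Let $t_0,\dots,t_4$ be the ratios of first to second coordinate of $z_0,x_1,\dots,x_4$ modulo $p$. The last condition then reads
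\[ t_0t_1t_2+t_3t_4=-1. \]
Under \eqref{eq:good}, the law of each $t_i$ with $i\ge1$ has squared $\ell^2$ norm $\ll(\log Y)/Y$. In particular $t_i=\infty$ has probability $o(1)$. Apply Lemma~\ref{lem:inc} to $(t_0t_1,t_3)$ and $(t_2,t_4)$. This gives
\begin{equation}\label{eq:hit}
\Pr(p\text{ hits }\omega\mid z_0,\text{ labels})=\frac{1+o(1)}p\qquad\text{whenever \eqref{eq:good} holds.}
\end{equation}

Let $\Omega$ be the set of triples $(\omega,\omega',p)$ such that $p$ hits both configurations. Measure it by the uniform law in $(\omega,\omega')$ and counting measure in $p$. By \eqref{eq:hit} and Cauchy--Schwarz, $\Omega$ has measure $\gg1/(Y\log Y)$. Each configuration is hit by $O_\eta(1)$ primes. So an event of probability $X^{-\delta}$, for $\omega$ or for $\omega'$, removes a negligible part of $\Omega$. We may thus assume that $s,s'\le X^{C_1\delta}<Y$. Here and below, a prime mark on $\omega,w,U,V,s$ refers to the second configuration.

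\smallskip
\textbf{Step 3: the prime can be recovered.}
Call $\omega$ \emph{ambiguous} if there are a configuration $\tilde\omega$ and distinct primes $p,\tilde p\in[Y,2Y]$ with
\[ \tilde s\le X^{C_1\delta},\qquad \tilde b_0=b_0,\qquad \tilde V=V,\qquad \tilde p\,(U+V)=p\,(\tilde U+V). \]
In that case $n=\tilde a_0$ divides $\tilde U$. So it satisfies $(n,b_0)\in Z_0$ and
\begin{equation}\label{eq:amb}
n\mid \tilde pU+(\tilde p-p)V,\qquad \gcd(V,n)\mid\tilde s.
\end{equation}

Fix $p,\tilde p,\tilde s,n$ and $z_0,x_3,x_4$. Form a bipartite graph by joining $x_1$ to $x_2$ when \eqref{eq:amb} holds. Put $q=n/\gcd(n,(\tilde p-p)\tilde s)$. By Lemma~\ref{lem:det}, the neighbors of any vertex lie in a single class of the projective line modulo $q$. Let $\nu(u)$ be the probability of the class of $u$. By Cauchy--Schwarz, the probability of an edge is at most
\[ \Big(\E\,\mathbf 1_{\rm edge}\frac{\nu(x_1)}{\nu(x_2)}\Big)^{1/2}\Big(\E\,\mathbf 1_{\rm edge}\frac{\nu(x_2)}{\nu(x_1)}\Big)^{1/2}\ \le\ \E\,\nu(x)\ \le\ \Pr\big(n\mid(\tilde p-p)\tilde s\det(x,x')\big). \]
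The sum of the right side over $n\ll X^{1+\rho}$ is $\preceq1$. Indeed, the event $x=x'$ contributes $\preceq X^{1+\rho-\beta}\le1$, and the rest is a divisor count.

Combine this with \eqref{eq:sparse}, and sum over $p,\tilde p,\tilde s$. We find that $\omega$ is ambiguous with probability $\preceq Y^2X^{-\beta\rho}$. This is below $X^{-\delta}$ when $\eta$ and $\delta$ are small, so we discard the triples with ambiguous $\omega$. In the remaining triples, the data $b_0$, $V$ and $(U+V)/p$ determine $p$.

\smallskip
\textbf{Step 4: there is no other large common factor.}
For a triple in $\Omega$, consider the integer pair
\begin{equation}\label{eq:out}
\frac{\sE(w)}{s}\cdot\frac{\sE^2(w')}{s'}=\frac{\big(V(U'+V'),\ (U+V)(U'+2V')\big)}{ss'}.
\end{equation}
It is the product of two coprime pairs, and $p$ divides both of its coordinates. Write its greatest common divisor as $pd$. Then $pd$ divides both $V(U+V)/s^2$ and $(U'+V')(U'+2V')/s'^2$. We show that $d\le X^{C_2\delta}$ outside a negligible part of $\Omega$, for a large constant $C_2$.

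Fix $\omega$ and $p$. There are $\preceq1$ choices for $s'$, for $d$, and for the factorizations of $d$. So it is enough to bound the probability over $\omega'$ for each choice. As $\beta>4/3$, we can fix $\theta<1/2$ with $(1+\theta)\beta>2$.

If $d\ge Y^\theta$, then $w'$ has a type whose first two entries have product $pd$. By Lemma~\ref{lem:noncon}, applied to the factor $x_1$ of $w'$, this has probability $\preceq Y^{-(1+\theta)\beta/2}$.

If $d<Y^\theta$, then $w'$ has a type $(d_1,d_2;s')$ with $d_1d_2=d$. Condition on the element $z_0$ and the labels of $\omega'$, and assume \eqref{eq:good}. The type depends only on the classes $c_1,\dots,c_4$ of $x_1,\dots,x_4$ in the projective line modulo $ds'$, which has $\preceq d$ points. Let $\mu_{i,c}$ be the law of $t_i$ restricted to the class $c$. Then $\sum_c\|\mu_{i,c}\|_2^2\preceq1/Y$. Applying Lemma~\ref{lem:inc} to each admissible quadruple of classes gives
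\[ \Pr(\text{type and hit})\ \le\ \frac{\Pr(\text{type})}p+\sqrt p\sum_{c_1,\dots,c_4}\ \prod_{i=1}^4\|\mu_{i,c_i}\|_2. \]
For fixed $c_3$ and $c_4$, by \eqref{eq:type} each of $c_1,c_2$ determines the other up to $\preceq1$ choices. So the sum over $c_1,c_2$ is $\preceq1/Y$. The sums over $c_3$ and over $c_4$ are each $\preceq(d/Y)^{1/2}$. Now remove the conditioning and apply Lemma~\ref{lem:noncon} to $\Pr(\text{type})$. The result is
\[ \Pr(\text{type and hit})\ \preceq\ \big(d^{-\beta/2}+Y^{\theta-1/2}\big)/Y. \]
Take $C_2$ large and then $\delta$ small. In both ranges of $d$, the triples with $d>X^{C_2\delta}$ then have measure $\ll X^{-\delta}/Y$, which is negligible.

\smallskip
\textbf{Step 5: the new family.}
Fix the most frequent value of $(s,s',d)$. At least $|Z|^{2K}Y^{-1}X^{-O(\delta)}$ triples remain. To each of them assign the coprime pair $z$ obtained by dividing \eqref{eq:out} by $pd$. Its coordinates are $\ll M^{2K}/Y$, and
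\[ (\kappa^{2K}ss'd)\cdot\big(p\,G(\omega)G(\omega')\big)\cdot z\ \in\ \cP. \]

The coordinates of $ss'd\,z$ are
\[ V\cdot\frac{U'+V'}p\qquad\text{and}\qquad\frac{U+V}p\cdot(U'+2V'). \]
So $z$ determines these four factors, and the divisor $b_0$ of $V$, up to $\lesssim1$ choices. Step 3 then determines $p$, and hence $w$ and $w'$. Thus each $z$ comes from $\lesssim1$ triples. Choose one of them, and give $z$ the label $p\,G(\omega)G(\omega')$.

A new label determines $p$ and the $2K$ old labels up to $\lesssim1$ choices. By \eqref{eq:hit}, it is used $\preceq N^{2K(\gamma-2r)}/Y^2$ times. Since $Y=(N^{2K})^\eta$, we have built an $(r+\eta,O(\delta))$-family of size $N^{2K}$, with $\kappa^{2K}ss'd$ in the role of $\kappa$. Here $\delta$ is arbitrarily small and $N$ is any large number. So $r+\eta$ is attainable. \qed

\subsection{Proof of Theorem~\ref{thm:crit}}
Put $\rho=1-\gamma/2$, and let $\delta>0$ be small. Apply Lemma~\ref{lem:reg} with $r=0$, and then Proposition~\ref{prop:proj}. For every large $X$, we obtain a random pair $x$ with coordinates $O(X)$ and an integer $\kappa_1\le X^{c+O(\delta)}$ such that $\kappa_1x\in\cP$ and
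\[ \sum_{|y|\le X^\rho}\col_x(y)\le X^{\rho-1+O(\delta)}. \]

Define $N$ by $N^{\gamma-1+\delta}=X^\rho$, so that $N\le X$. By Proposition~\ref{prop:seed}, there is a $(2-\gamma,\delta)$-family $Z$ of size $N$; call its integer $\kappa_2$. The set $Z$ consists of at least $X^{2\rho-O(\delta)}$ directions of size at most $X^\rho$. By Markov's inequality, half of the $y\in Z$ satisfy $\col_x(y)\le X^{-1-\rho+O(\delta)}$. These $y$ carry at least $N^{2-\gamma-2\delta}/2$ different labels.

For each such label, choose one such $y$. Then
\[ \kappa_1\kappa_2\cdot g(y)\cdot\langle x,y\rangle\ \in\ \Itre, \]
and $\langle x,y\rangle$ takes at least $X^{1+\rho-O(\delta)}$ values. By the divisor bound, the number of distinct products $g(y)\langle x,y\rangle$ is at least
\[ N^{2-\gamma}X^{1+\rho-O(\delta)}=(NX)^{1-O(\delta)}. \]
The corresponding elements of $\Itre$ are at most $(NX)^{1+c+O(\delta)}$. This holds for all large $X$, and $\delta$ is arbitrary. \qed

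\section{Counting pairs and proof of Theorem~\ref{thm:main}}\label{sec:main}

By Theorem~\ref{thm:crit}, it suffices to prove the following.

\begin{prop}\label{prop:count}
The statement $\bH(\gamma,1/19)$ holds for some $\gamma>4/3$.
\end{prop}

\subsection{Moves and decoding}
Besides $\sE$, we use two moves on coprime pairs:
\[ \sL(A,B)=\begin{cases}(A,2B)&\text{if $A$ is odd},\\ (A/2,B)&\text{if $A$ is even},\end{cases}\qquad\quad \sP(A,B)=(2A,3B). \]
The move $\sP$ is applied only when $B$ is odd and $3\nmid A$. The second case of $\sL$ is called a \emph{halving}. The moves multiply by the tree pairs $(1,2)$ and $(2,3)$, except that a halving also removes a common factor $2$. So if a word with $j$ halvings takes a tree pair to $z$, then $2^jz\in\cP$. Words are read from left to right, and the \emph{ratio} of $(A,B)$ is $B/A$.

A \emph{stage} is a word $\sL^k\sE$, $\sP\sL^k\sE$ or $\sP\sP\sE$, with $k\ge0$. Let $(a,b)$ be the pair to which its final $\sE$ is applied. Define $m(a,b)\in\{0,1,2\}$ as follows.
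\begin{itemize}
\item If $a$ is odd, then $m=1$ when the odd part of $b$ exceeds $7a/2$, and $m=0$ otherwise.
\item If $a$ is even, then $m=0$ unless $3\mid b$ and $b/a>5/3$. In that case $m=2$ when $4\mid a$ and $b/a>5/2$, and $m=1$ otherwise.
\end{itemize}
The stage is \emph{legal} if it contains exactly $m(a,b)$ letters $\sP$.

We start from the tree pair $(3,5)$. Every stage then begins at a ratio in $(1,2)$. The move $\sL$ doubles the ratio and $\sP$ multiplies it by $3/2$. So the output of a legal stage determines first the number of letters $\sP$, then the number of letters $\sL$, and then the input. Every stage also increases the second coordinate. Hence \emph{distinct sequences of legal stages produce distinct pairs}.

\subsection{Blocks}
A \emph{state} is a coprime pair $(A,B)$ of odd numbers with ratio in $[11/9,2)$. A pair of odd numbers with ratio in $[5/2,6]$ is called \emph{stretched}. The \emph{heads} are the words
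\[ \sH_k=\sL^k\sE\quad(1\le k\le6),\qquad \sG_k=\sE\sL^k\sE\quad(0\le k\le5). \]
With $m=2^k$, they take a pair $(A,B)$ of odd numbers to
\[ (mB,\,A+mB)\qquad\text{and}\qquad\big(m(A+B),\,B+m(A+B)\big) \]
respectively. We write $(A^*,B^*)$ for the pair after the head. At a state we allow the following \emph{blocks}.

\smallskip
\emph{Free blocks}, with no halving:
\begin{itemize}
\item any head followed by $\sE$;
\item one of $\sH_1,\sH_2,\sG_0,\sG_1,\sG_2$ followed by $\sP\sE$ or $\sP\sP\sE$, if $3\nmid A^*$;
\item $\sP\sE$ and $\sP\sP\sE$, if $3\nmid A$.
\end{itemize}

\emph{Costly blocks}, with one halving:
\begin{itemize}
\item any head followed by $\sL\sE$, if $4\mid A^*$ and $3\nmid B^*$;
\item a prefix, then a head, then $\sE$, omitting the head $\sG_0$ if it gives $3\mid B^*$. The prefix is $\sL\sE\sL$, or $\sE\sE\sL$ if $4\nmid A+B$, or $\sP\sL$ if $3\nmid A$.
\end{itemize}

All stages in these blocks are legal, for the following reasons. A head applied to a state gives a ratio below $5/3$, and the five heads in the second item give a ratio above $10/9$. The three prefixes lead to the stretched pairs
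\[ (B,\,A+2B),\qquad \big(\tfrac12(A+B),\,A+2B\big),\qquad (A,\,3B). \]
The first two have ratio at most $10/3$, and the third has ratio at least $11/3$. At a stretched pair, $\sG_0$ is the only head that gives a ratio above $5/3$.

Each block ends at a state, because its last $\sE$ is applied at a ratio below $9/2$. No earlier stage of the block ends with both coordinates odd. So a sequence of blocks is determined by the pair it produces.

\subsection{Weights}
Put $\|(A,B)\|=A+2B$. The factor by which a word multiplies this norm is a monotone function of the ratio. Evaluating at the endpoints gives the following upper bounds, where $m=2^k$.
\[
\begin{array}{l|l|l}
\text{word}&\text{applied at}&\text{bound}\\ \hline
\sH_k\sE,\ \ \sG_k\sE&\text{a state}&(3+10m)/5,\ \ (33+100m)/31\\
\sH_k\sE,\ \ \sG_k\sE&\text{a stretched pair}&(3+30m)/13,\ \ (15+35m)/12\\
\sP\sE,\ \ \sP\sP\sE&\text{a state}&22/5,\ \ 62/5\\
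\sL\sE\sL,\ \ \sE\sE\sL,\ \ \sP\sL&\text{a state}&12/5,\ \ 72/31,\ \ 13/5
\end{array}
\]
In the first row, replacing the last $\sE$ by $\sP\sE$, $\sP\sP\sE$ or $\sL\sE$ multiplies the bound by $19/7$, $53/7$ or $6/7$ respectively. The \emph{weight} $w$ of a block is the resulting bound raised to the power $-4/3$. For example, the first two rows give these weights, rounded down.
\[
\begin{array}{l|ccccccc}
k&0&1&2&3&4&5&6\\ \hline
\sH_k\sE\text{, state}&&.1307&.0567&.0236&.0096&.0038&.0015\\
\sG_k\sE\text{, state}&.1434&.0679&.0297&.0124&.0050&.0020&\\
\sH_k\sE\text{, stretched}&&.1219&.0499&.0201&.0080&.0032&.0012\\
\sG_k\sE\text{, stretched}&.1491&.0735&.0329&.0139&.0057&.0023&
\end{array}
\]

Let $\sigma\in\{\infty,0,1,2\}$ be the ratio modulo $3$. The move $\sE$ acts by the cycle $\infty\to1\to2\to0\to\infty$. The move $\sL$ exchanges $1$ and $2$, and $\sP$ sends every permitted value to $0$. Put
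\[ (\varphi_\infty,\varphi_0,\varphi_1,\varphi_2)=(1,\ 1.225,\ 1.175,\ 1.165). \]
At a state, let $\Lambda_0$ be the sum of $w\varphi_{\sigma'}$ over the free blocks, where $\sigma'$ belongs to the output of the block. Let $\Lambda_1$ be the same sum over the costly blocks. Collecting terms gives
\begin{align*}
\Lambda_0(\infty)&\ge .2243\varphi_\infty+.1782\varphi_0+.2260\varphi_2, &
\Lambda_0(1)&\ge .6519\varphi_\infty+.1502\varphi_0,\\
\Lambda_0(0)&\ge .2534\varphi_\infty+.2260\varphi_1+.2606\varphi_2, &
\Lambda_0(2)&\ge .3035\varphi_\infty+.1581\varphi_0+.2606\varphi_1.
\end{align*}
The next table lists lower bounds for the parts of $\Lambda_1$, and then for the totals. Exactly one of the fourth and fifth rows applies at a given state, and the total uses the smaller entry. The last row is the mean of $\log(1/w)$ over the free blocks, weighted by $w\varphi_{\sigma'}$. Logarithms are natural.
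\[
\begin{array}{l|cccc}
\sigma&\infty&0&1&2\\ \hline
\text{a head other than }\sG_0\text{, then }\sL\sE&.193&.313&.214&.208\\
\text{prefix }\sL\sE\sL&.175&.173&.175&.114\\
\text{prefix }\sP\sL&0&.157&.157&.157\\
\sG_0\sL\sE\ \ (4\mid A+B)&.205&.215&0&.206\\
\text{prefix }\sE\sE\sL\ \ (4\nmid A+B)&.119&.183&.183&.181\\ \hline
\Lambda_1&.487&.826&.546&.660\\
\Lambda_0&.705&.822&.835&.803\\
\text{mean of }\log(1/w)&2.83&2.64&2.75&2.59
\end{array}
\]
The heaviest costly block is $\sG_0\sL\sE$, so every costly block has $\log(1/w)\ge1.73$. The table shows that, at every state,
\begin{equation}\label{eq:drift}
0.86\log\Lambda_0+0.14\log\Lambda_1-\log\varphi_\sigma\ \ge\ -0.402.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:count}}
Starting from $(3,5)$, choose blocks at random. At each step take a costly block with probability $0.14$, and a free block otherwise. Within the chosen kind, make the probability proportional to $w\varphi_{\sigma'}$. Let $\pi$ be the probability of the block that is chosen.

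The entropy of the distribution $(0.14,0.86)$ exceeds $0.404$. Hence \eqref{eq:drift} and the table give, conditionally on the past,
\begin{gather*}
\E\big[\log(w/\pi)+\log\varphi_{\sigma'}-\log\varphi_\sigma\big]\ \ge\ 0.002,\\
\E\log(1/w)\ \ge\ 0.86\cdot2.59+0.14\cdot1.73\ >\ 2.4695.
\end{gather*}

Let $W$ be the product of the values $1/w$ so far. The current pair has norm at most $13W^{3/4}$. Stop at the last state with $13W^{3/4}\le M$ before this bound is first exceeded. Then $W\asymp M^{4/3}$, and the number of steps is $n\asymp\log M$. Let $j$ be the number of halvings. All increments are bounded, so Azuma's inequality shows that, with probability $1-o(1)$,
\[ \prod\pi\le e^{-0.001n}/W,\qquad \log W\ge2.469\,n,\qquad j\le0.1401\,n. \]

Stopping looks one block ahead, so we record that block as part of the path. Each stopped pair then comes from $O(1)$ paths. By the first inequality, the paths satisfying all three bounds give at least $M^{4/3+\eta}$ distinct coprime pairs in $[1,M]^2$, for an absolute constant $\eta>0$. For these paths,
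\[ \log 2^j\ \le\ \frac{0.1401\log2}{2.469}\cdot\frac43\log M\ <\ \frac1{19}\log M. \]
Take the most frequent value of $j$, and put $\kappa=2^j$. This proves the proposition, and with it Theorem~\ref{thm:main}. \qed

\section{Caterpillars and proof of Theorem~\ref{thm:cat}}\label{sec:cat}

A caterpillar whose spine vertices carry $k_1,\dots,k_n$ leaves corresponds to the word $\sL^{k_1}\sE\cdots\sL^{k_n}\sE$ applied to $(1,1)$. If the word has $j$ halvings and ends at $(A,B)$, then the caterpillar has $2^jB$ independent sets.

Fix $J$. Caterpillars with $j\ge J$ give multiples of $2^J$, and these have density $2^{-J}$. So it suffices to show that those with $j<J$ give a set of density zero.

Without halvings, a pair of odd numbers is reached within two stages. From such a pair, the next one is reached by a block $\sH_k\sE$ with $k\ge1$, or $\sG_k\sE$ with $k\ge0$; here $k$ is unbounded. Each of these blocks ends at a ratio in $[3/2,2]$. Apart from $O(J)$ exceptional stages, the word therefore consists of such blocks, each applied at a ratio in $[3/2,2]$.

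At a pair $z=(A,B)$, the sum of $\|z\|/\|\text{output}\|$ over all these blocks is
\[ \sum_{m=2,4,8,\dots}\frac{A+2B}{3A+5mB}\ +\sum_{m=1,2,4,\dots}\frac{A+2B}{3B+5m(A+B)}. \]
This is convex on the segment $A+2B=1$, so it is largest at $z=(1,2)$ or $z=(2,3)$. Sum the terms with $m\le16$ in the first series and $m\le8$ in the second, and bound the tails by geometric series. This gives less than $0.991$ at $(1,2)$ and less than $0.997$ at $(2,3)$. By continuity, there is $s<1$ such that the sum of the $s$-th powers is at most $0.999$ throughout the segment.

If the factors of $2$ are kept, no stage decreases the norm. When the final count is at most $N$, each exceptional stage has $O(\log N)$ possibilities. Each run of blocks between them contributes a convergent geometric series to the sum of (final norm)$^{-s}$. Hence there are at most $N^s(\log N)^{O(J)}=o(N)$ caterpillars with $j<J$ and at most $N$ independent sets. \qed

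\section{Final remarks}\label{sec:final}

\subsection{Removing the power of two}
By Theorem~\ref{thm:crit}, the exponent $1$ would follow from $M^{4/3+\eta}$ coprime tree pairs up to $M$. Section~\ref{sec:main} uses only the side branches with pairs $(1,2)$ and $(2,3)$, and its free blocks do not reach this count. The next branches are $(3,5)$, $(4,5)$, $(5,8)$, $(5,9)$ and $(8,9)$. We expect that a larger finite system, with more branches and a finer decoding rule, would verify $\bH(\gamma,0)$ for some $\gamma>4/3$. We have not carried out that computation.

\subsection{The number $4/3$}
The same threshold enters the proof in two separate ways. In Section~\ref{sec:proj} it gives $\rho<1/3$, which controls the overlaps between different directions. In Section~\ref{sec:crit} it gives \eqref{eq:budget}, which leaves enough pairs with each label to cancel further primes. Lowering the threshold would require improving both steps.

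\subsection{Positive density}
Our arguments lose factors $N^{o(1)}$ through the divisor bound and through split subsets. Even under $\bH(\gamma,0)$, they do not give the positive density conjectured in \cite{CHP}. That would need a lossless treatment of small moduli.

\subsection{Continued logarithms}
The recursion for caterpillars is Gosper's continued logarithm algorithm run backwards. Its powers of two were analyzed by Rotondo, Vall\'ee and Viola \cite{RVV}. Tree pairs whose common factor is a power of two already appear in \cite{CHP}. Theorem~\ref{thm:cat} shows that caterpillars cannot avoid such factors for more than a density zero set of values.

\end{document}
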